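\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\dav}{{d_{\mathrm{av}}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\veps}{\varepsilon}
\newcommand{\lcr}{\lambda_{\mathrm{cr}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=2.4em}

\begin{document}

\title[A short proof of well--posedness of DMNLS]{A short proof of well--posedness for dispersion managed nonlinear Schr\"odinger equations}
\author{Claude}
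\date{Autonomous unpublished manuscript}
\keywords{dispersion management, well--posedness, energy conservation, orbital stability}

\begin{abstract}
We give a short proof of the theorems of Choi, Hundertmark, and Lee on local and global well--posedness of the dispersion managed nonlinear Schr\"odinger equation in $L^2(\R)$ and $H^1(\R)$. The equation is solved once, as an ordinary differential equation in $L^2(\R)$, and the whole $H^1$ theory is read off from the energy. The nonlinear term is never differentiated, so the polarization only has to be locally Lipschitz. A separate section contains a self--contained proof of existence and orbital stability of ground states, for non--saturated nonlinearities and for saturated ones with non--negative potential.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}
\subsection{The Cauchy problem}
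This paper concerns the dispersion managed nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:main}
\begin{cases} i\partial_tu+\dav\partial_x^2u+Q(u)=0,\\ u(x,0)=u_0(x),\end{cases}
\qquad Q(f)=\int_\R T_r^{-1}\big(P(T_rf)\big)\,\psi(r)\,dr,
\end{equation}
for $x,t\in\R$. Here $T_r=e^{ir\partial_x^2}$, the average dispersion $\dav$ is real, $0\le\psi\in L^1(\R)$, and the polarization is $P(z)=h(|z|)z$. Gabitov and Turitsyn \cite{GT} derived the equation for pulses in optical fibers with strongly and periodically varying dispersion. The Kerr case $h(a)=a^2$ is treated in \cite{AK,ZGJT}. The main result of Choi, Hundertmark, and Lee \cite{CHL} is well--posedness for general $h$, and our aim is a simpler proof of it.

Throughout, $h:[0,\infty)\to\R$ is continuous, and locally Lipschitz on $(0,\infty)$. Put
\[
L(a)=\max_{0\le s\le a}|h(s)|+\operatorname*{ess\,sup}_{0<s\le a}\,s|h'(s)| .
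\]
We use the following assumptions, where $\lesssim$ means $\le$ up to a constant factor.
\begin{enumerate}[label=\textbf{A\arabic*)}]
\item \textbf{Zero average dispersion:} $L(a)\lesssim 1+a^p$ for some $0\le p\le4$.
\item \textbf{Non--zero average dispersion, local theory:} $L(a)<\infty$ for all $a$.
\item \textbf{Non--zero average dispersion, global theory:} For some $0\le p\le 4$ and some increasing $J\ge0$ with $J(a)/a^4\to0$ as $a\to\infty$,
\[
\sgn(\dav)\,h(a)\le J(a)(1+a^p)\quad\text{for all }a\ge0 .
\]
\end{enumerate}

\begin{remark}
A3 is the same as in \cite{CHL}. A1 and A2 follow from their namesakes there, which also require $h\in\calC^1(0,\infty)$ and $ah'(a)\to0$ as $a\to0$. For instance, $h(a)=\min(a^2,1)$ and $h(a)=a\sin(1/a)$ are now allowed.
\end{remark}

Let $X=L^2(\R)$ if $\dav=0$ and $X=H^1(\R)$ otherwise. A \emph{solution} on an interval $I\ni0$ is a function $u\in\calC(I,X)$ with
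\begin{equation}\label{eq:duhamel}
u(t)=e^{it\dav\partial_x^2}u_0+i\int_0^te^{i(t-s)\dav\partial_x^2}Q(u(s))\,ds .
\end{equation}
Since $Q:X\to L^2$ will be seen to be continuous, this is equivalent to \eqref{eq:main} with $u\in\calC^1(I,L^2)$ for $\dav=0$, and with $u\in\calC^1(I,H^{-1})$ for $\dav\ne0$. \emph{Local well--posedness} means that every $u_0\in X$ lies in an open ball $B\subset X$ on which, for some $M>0$, each datum has exactly one solution on $[-M,M]$, and the solution map $B\to\calC([-M,M],X)$ is continuous. It is \emph{global} if $M$ is arbitrary. The mass is $\|f\|^2$, where $\|\cdot\|$ is the $L^2$ norm, and the energy is
\[
E(f)=\frac{\dav}{2}\|f'\|^2-N(f),\qquad N(f)=\iint_{\R^2}V(|T_rf|)\,dx\,\psi(r)\,dr,
\]
with $V(a)=\int_0^ah(s)s\,ds$. The next four theorems contain Theorems 1.2, 1.3, 1.4, and 1.6 of \cite{CHL}. We read $4/0$ as $\infty$.

\begin{theorem}[Global well--posedness for $\dav=0$]\label{thm:L2}
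Assume A1 and $\psi\in L^1\cap L^{4/(4-p)}$. Then \eqref{eq:main} is globally well--posed in $L^2(\R)$, with conserved mass and energy.
\end{theorem}

\begin{theorem}[Local well--posedness for $\dav\ne0$]\label{thm:local}
Assume A2 and $\psi\in L^1$. Then \eqref{eq:main} is locally well--posed in $H^1(\R)$, with conserved mass and energy.
\end{theorem}

\begin{theorem}[Global well--posedness for $\dav\ne0$]\label{thm:global}
Assume A2, A3, and $\psi\in L^1\cap L^{4/(4-p)}$. Then \eqref{eq:main} is globally well--posed in $H^1(\R)$, with conserved mass and energy.
\end{theorem}

\begin{theorem}[Small data]\label{thm:small}
Assume $\dav\neq0$, A2, and $\psi\in L^1$. Then \eqref{eq:main} is globally well--posed in $H^1(\R)$ for data such that
\begin{enumerate}
\item $\|u_0\|_{H^1}$ is small;
\item $\|u_0\|$ is small, provided $|h(a)|\lesssim1+a^8$ and $\psi\in L^\infty$;
\item $\|u_0'\|$ is small depending on $\|u_0\|$, provided $h(a)/a^4\to0$ as $a\to0$.
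\end{enumerate}
\end{theorem}

As a supplement we treat ground states. For $\dav\ge0$ and $\lambda>0$ let $E_\lambda=\inf\{E(f):f\in X,\ \|f\|^2=\lambda\}$, and let $S_\lambda$ be the set of minimizers. The additional assumptions are these.
\begin{enumerate}[label=\textbf{A\arabic*)},start=4]
\item \textbf{Non--saturated case:} For some $p_0>2$, $aV'(a)\ge p_0V(a)$ for all $a>0$.
\item \textbf{Saturated case:} $V\ge0$, and $aV'(a)>2V(a)$ wherever $V(a)>0$.
\item $V(a_0)>0$ for some $a_0>0$.
\end{enumerate}

\begin{theorem}[Orbital stability]\label{thm:stability}
Let $\psi\ne0$ have compact support, let $h(0)=0$, and assume A6 and one of A4, A5. If $\dav>0$, assume the hypotheses of Theorem \ref{thm:global}. If $\dav=0$, assume those of Theorem \ref{thm:L2} and $|h(a)|\lesssim1+a^q$ for some $0\le q<4$.

Then there is $\lcr\in[0,\infty)$ such that for $\lambda>\lcr$ the set $S_\lambda$ is non--empty and stable: $\sup_{t\in\R}\operatorname{dist}_X(u(t),S_\lambda)\to0$ as $\operatorname{dist}_X(u_0,S_\lambda)\to0$. If $\dav>0$ and $0<\lambda<\lcr$, then $S_\lambda=\emptyset$.
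\end{theorem}

\begin{remark}
The growth and integrability conditions of \cite[Theorem 1.9]{CHL} imply ours. For saturated nonlinearities with $\dav=0$, the range of powers grows from $[1,3)$ to $(0,4)$. There is one restriction: A5 includes $V\ge0$. This is assumed in \cite{HLRZ}, from which \cite{CHL} takes the existence of ground states in the saturated case, but it is not stated in \cite[Theorem 1.9]{CHL}. We make no stability claim for sign changing potentials that violate A4. Theorems \ref{thm:L2}--\ref{thm:small} have no such restriction.
\end{remark}

\subsection{The connection to earlier work}
The proof in \cite{CHL} has two fixed point arguments, one in $L^2$ and one, following Kato \cite{Kato}, in a ball of $H^1$. Continuous dependence in $H^1$ is shown there by expanding $\partial_x(Q(u_n)-Q(u))$ and treating each term. Energy conservation uses a chain rule in the duality of $H^1$ and $H^{-1}$, in the spirit of Ozawa \cite{Ozawa}; see \cite{MMO} for the current form of that method. Global existence comes from a blow--up alternative. For pure powers in any dimension, see Kawakami and Murphy \cite{KM}.

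We replace these steps by three observations.
\begin{enumerate}
\item Under A1 the equation is a Lipschitz ordinary differential equation in $L^2$, for \emph{any} real dispersion relation. Under A2 this is true once $h$ is frozen above a height $R$.
\item For a bounded dispersion relation, the energy is a $\calC^1$ function on $L^2$ and is trivially conserved. A limit and time reversal give the energy identity for $\dav\partial_x^2$. This identity alone yields persistence of $H^1$ regularity and continuous dependence in $H^1$.
\item The energy bounds do not depend on $R$. So for suitable $R$ the global solution of the frozen equation never reaches the height $R$.
\end{enumerate}
Thus we need no $H^1$ estimate for $Q$, no second fixed point argument, no calculus in $H^{-1}$, and no continuation argument in $H^1$.

The ingredients are classical, and what we contribute is their combination for \eqref{eq:main}. The closest source is Cazenave's book \cite[Sections 3.3 and 3.5]{Cazenave}. It treats abstract gradient nonlinearities that are Lipschitz on bounded sets of $L^2$, and uses truncation for the local NLS in one dimension. Our Proposition \ref{prop:H1} is in substance a case of that abstract theory; we prove it in full. Bounded approximation of a generator goes back to Yosida \cite{Yosida}. That uniqueness and time reversal turn an energy inequality into an equality is a remark of Ginibre \cite[p.~99]{Ginibre}, recalled in \cite{MMO}.

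For Theorem \ref{thm:stability} we follow the scheme of Cazenave and Lions \cite{CL}, as do \cite{CHL,HKS}. Compactness of minimizing sequences was studied in \cite{ZGJT,Kunze,CHL17,HLRZ}, and \cite{CHL} relies on the last two. We prove it directly, with the splitting method of Brezis and Lieb \cite{BL}, the computation behind the bilinear identity of Ozawa and Tsutsumi \cite{OT}, and an identity of Sussman \cite{Sussman} for ambiguity functions.

\medskip
Section \ref{sec:estimates} contains the nonlinear bounds. Sections \ref{sec:L2}, \ref{sec:energy}, and \ref{sec:global} carry out the three steps above and complete the proof of well--posedness. Section \ref{sec:stability}, which is not needed for this, proves Theorem \ref{thm:stability}.

\section{Nonlinear estimates}\label{sec:estimates}

We write $\la f,g\ra=\int\bar fg\,dx$ and normalize the Fourier transform $f\mapsto\hat f$ to be unitary. Gradients refer to the real inner product $\re\la\cdot,\cdot\ra$. Since $\|g\|_\infty^2\le\|g\|\|g'\|$, and $T_r$ is unitary and commutes with $\partial_x$,
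\begin{equation}\label{eq:sobolev}
\|T_rf\|_\infty\le\rho(f):=(\|f\|\|f'\|)^{1/2}\le\|f\|_{H^1}.
\end{equation}
The only result on dispersive equations that we quote is the Strichartz inequality
\[
\int_\R\|T_rf\|_\infty^4\,dr\lesssim\|f\|^4\qquad\text{for all }f\in L^2(\R),
\]
see \cite[Theorem 2.3.3]{Cazenave} or \cite{KT}. With H\"older's inequality it gives, for $0\le p\le4$ and any weight $w\ge0$,
\begin{equation}\label{eq:strichartz}
\int_\R\|T_rf\|_\infty^p\,w(r)\,dr\lesssim\|f\|^p\,\|w\|_{L^{4/(4-p)}} .
\end{equation}

\begin{lemma}\label{lem:Q}
Assume A1 and $\psi\in L^1\cap L^{4/(4-p)}$. Then $Q$ maps $L^2$ to $L^2$, $Q(0)=0$, and
\begin{equation}\label{eq:lip}
\|Q(f)-Q(g)\|\lesssim(1+\|f\|^p+\|g\|^p)\|f-g\| .
\end{equation}
Moreover, $\la f,Q(f)\ra$ is real, and $N\in\calC^1(L^2,\R)$ with $\nabla N=Q$.
\end{lemma}

\begin{proof}
For $0<|w|\le|z|$,
\[
|P(z)-P(w)|\le|h(|z|)|\,|z-w|+|w|\int_{|w|}^{|z|}|h'(s)|\,ds\le L(|z|)\,|z-w| ,
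\]
and the resulting bound also holds for $w=0$. Hence
\[
\|P(T_rf)-P(T_rg)\|\lesssim\big(1+\|T_rf\|_\infty^p+\|T_rg\|_\infty^p\big)\|f-g\| .
\]
Integrate against $\psi$ and use \eqref{eq:strichartz}. For $g=0$ this shows that the integral defining $Q(f)$ converges absolutely in $L^2$, and in general it gives \eqref{eq:lip}.

Next, $\la f,Q(f)\ra=\iint h(|T_rf|)|T_rf|^2\,dx\,\psi\,dr$ is real. Finally, $z\mapsto V(|z|)$ has gradient $P$ on $\C=\R^2$. By Fubini's theorem, which the above bounds justify,
\[
N(f+g)-N(f)=\int_0^1\re\la Q(f+\theta g),g\ra\,d\theta .
\]
As $Q$ is continuous, the last claim follows.
\end{proof}

For $R>0$ let $h_R(a)=h(\min(a,R))$, and define $V_R$, $Q_R$, $N_R$ with $h_R$ in place of $h$.

\begin{lemma}\label{lem:trunc}
Assume A2 and $\psi\in L^1$.
\begin{enumerate}
\item $h_R$ satisfies A1 with $p=0$, so Lemma \ref{lem:Q} applies to it.
\item If $\rho(f)\le R$, then $Q_R(f)=Q(f)$ and $N_R(f)=N(f)$.
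\item If $\sigma=\pm1$ and $\sigma h\le G$ on $[0,R]$, with $G\ge0$ increasing on $[0,\infty)$, then
\begin{equation}\label{eq:Nbound}
\sigma N_R(f)\le\frac12\|f\|^2\int_\R G(\|T_rf\|_\infty)\,\psi(r)\,dr .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The function $L$ of $h_R$ is bounded by $L(R)$, which gives (i). Part (ii) follows from \eqref{eq:sobolev}. In (iii) we have $\sigma h_R\le G$ everywhere, so $\sigma V_R(a)\le G(a)a^2/2$.
\end{proof}

\section{Existence and continuous dependence in $L^2$}\label{sec:L2}

For a measurable $\omega:\R\to\R$ let $U_\omega(t)$ be the Fourier multiplier with symbol $e^{-it\omega(\xi)}$. Consider
\begin{equation}\label{eq:omega}
u(t)=U_\omega(t)u_0+i\int_0^tU_\omega(t-s)Q(u(s))\,ds ,
\end{equation}
which is \eqref{eq:duhamel} when $\omega(\xi)=\dav\xi^2$.

\begin{proposition}\label{prop:L2}
Assume A1 and $\psi\in L^1\cap L^{4/(4-p)}$.
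\begin{enumerate}
\item For every $u_0\in L^2$, equation \eqref{eq:omega} has a solution $u\in\calC(\R,L^2)$. It is unique on every interval containing $0$, and $\|u(t)\|=\|u_0\|$.
\item Solutions with data of norm at most $K$ obey $\|u(t)-\tilde u(t)\|\le e^{C|t|}\|u_0-\tilde u_0\|$, where $C=C(K)$.
\item If $\omega_n\to\omega$ pointwise and $u_n$ is the solution for $\omega_n$ with datum $u_0$, then $u_n(t)\to u(t)$ in $L^2$ for every $t$.
\item If $\omega$ is bounded, then $H(f)=\frac12\int\omega|\hat f|^2\,d\xi-N(f)$ is conserved.
\end{enumerate}
\end{proposition}

\begin{proof}
In terms of $v(t)=U_\omega(-t)u(t)$, equation \eqref{eq:omega} reads
\[
\dot v=F_\omega(t,v):=iU_\omega(-t)Q(U_\omega(t)v),\qquad v(0)=u_0 .
\]
By Lemma \ref{lem:Q}, $F_\omega$ is continuous and $F_\omega(t,0)=0$. On each ball it is Lipschitz in $v$, with a constant $C$ independent of $t$ and $\omega$. The Picard--Lindel\"of theorem gives a unique solution for a time that depends only on $\|u_0\|$. Since $\re\la v,F_\omega(t,v)\ra=0$, the norm of $v$ is constant, so the solution is global. This proves (i), and (ii) is Gronwall's inequality.

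For (iii) put $v_n(t)=U_{\omega_n}(-t)u_n(t)$. Gronwall's inequality gives
\[
\|v_n(t)-v(t)\|\le e^{C|t|}\int_{-|t|}^{|t|}\|F_{\omega_n}(s,v(s))-F_\omega(s,v(s))\|\,ds .
\]
The integrand is uniformly bounded. It tends to zero because $U_{\omega_n}(s)\to U_\omega(s)$ strongly for each $s$. Hence $v_n(t)\to v(t)$ and $u_n(t)\to u(t)$.

If $\omega$ is bounded, then $H\in\calC^1(L^2,\R)$ and $u\in\calC^1(\R,L^2)$, with $\dot u=-i\nabla H(u)$. Thus $\frac{d}{dt}H(u)=\re\la\nabla H(u),-i\nabla H(u)\ra=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
Take $\omega=0$ in Proposition \ref{prop:L2}.
\end{proof}

\section{Energy conservation and continuous dependence in $H^1$}\label{sec:energy}

\begin{proposition}\label{prop:H1}
Assume $\dav\ne0$, A1, and $\psi\in L^1\cap L^{4/(4-p)}$. Let $\Phi(t,u_0)=u(t)$ be the solution of \eqref{eq:omega} with $\omega(\xi)=\dav\xi^2$. Then $\Phi$ maps $\R\times H^1$ continuously into $H^1$, and
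\begin{equation}\label{eq:energy}
\|\partial_xu(t)\|^2=\|u_0'\|^2+\frac{2}{\dav}\big(N(u(t))-N(u_0)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $u_0\in H^1$, and let $u_n$ be the solution for $\omega_n(\xi)=\dav\min(\xi^2,n)$. Divide the conservation law of Proposition \ref{prop:L2}(iv) by $\dav/2$. For $m\le n$ this gives
\[
\int_\R\min(\xi^2,m)\,|\widehat{u_n(t)}|^2\,d\xi\le\|u_0'\|^2+\frac2\dav\big(N(u_n(t))-N(u_0)\big).
\]
Let $n\to\infty$, using Proposition \ref{prop:L2}(iii) and the continuity of $N$ on $L^2$. Then let $m\to\infty$. We obtain $u(t)\in H^1$ and ``$\le$'' in \eqref{eq:energy}, for every real $t$. Now $s\mapsto u(t+s)$ is the solution with datum $u(t)$. The same inequality for this solution, at $s=-t$, is ``$\ge$'' in \eqref{eq:energy}.

Let $(t_n,f_n)\to(t,f)$ in $\R\times H^1$, and put $g_n=\Phi(t_n,f_n)$ and $g=\Phi(t,f)$. By Proposition \ref{prop:L2}(i) and (ii), $g_n\to g$ in $L^2$. Then \eqref{eq:energy} shows $\|g_n'\|\to\|g'\|$. So $g_n'\to g'$ weakly in $L^2$ with convergence of norms, hence strongly.
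\end{proof}

\section{Local and global existence for non--zero average dispersion}\label{sec:global}

In this section $\dav\ne0$, A2 holds, and $\psi\in L^1$. Let $\Phi_R$ be the flow of Proposition \ref{prop:H1} for the nonlinearity $h_R$. Since $\Phi_R$ is jointly continuous, $u_0\mapsto\Phi_R(\cdot,u_0)$ is continuous from $H^1$ to $\calC([-M,M],H^1)$ for every $M$. By Lemma \ref{lem:trunc}(ii), if $u\in\calC(I,H^1)$ and $\rho(u(t))\le R$ on $I$, then
\begin{equation}\label{eq:equiv}
u\text{ solves \eqref{eq:duhamel}}\quad\Longleftrightarrow\quad u=\Phi_R(\cdot,u_0)\text{ on }I .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Any solution on a compact interval satisfies $\rho(u(t))\le R$ for all large $R$. So uniqueness and the conservation laws follow from \eqref{eq:equiv}. Given $u_0$, choose $R>\rho(u_0)$. The set $\{(t,f):\rho(\Phi_R(t,f))<R\}$ is open and contains $(0,u_0)$, so it contains $[-M,M]\times B$ for some $M>0$ and some ball $B$ around $u_0$. On this product $\Phi_R$ is the solution map, by \eqref{eq:equiv}.
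\end{proof}

For global well--posedness on an open set of data, it now suffices to find one $R$ such that $\rho(\Phi_R(t,u_0))\le R$ for all $t\in\R$ and all $u_0$ in the set. Write $u=\Phi_R(t,u_0)$, $y=\|\partial_xu\|$, and $y_0=\|u_0'\|$. Then
\begin{equation}\label{eq:y}
\rho(u)^2=\|u_0\|\,y,\qquad y^2=y_0^2+\frac2\dav\big(N_R(u)-N_R(u_0)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Use \eqref{eq:Nbound} with $G(a)=J(a)(1+a^p)$, and then \eqref{eq:sobolev} and \eqref{eq:strichartz}. This gives, with a constant independent of $R$,
\begin{equation}\label{eq:coercive}
\sgn(\dav)N_R(f)\lesssim J(\rho(f))\big(\|f\|^2+\|f\|^{p+2}\big).
\end{equation}
Let $\|u_0\|_{H^1}<K\le R$. Then $|N_R(u_0)|=|N_K(u_0)|\le L(K)K^2\|\psi\|_{L^1}$, so \eqref{eq:y} yields
\[
y^2\le C_K\big(1+J(\sqrt{Ky}\,)\big),
\]
where $C_K$ does not depend on $R$, $t$, or $u_0$. The right side is $o(y^2)$ as $y\to\infty$. Hence $y\le Y$ for some $Y=Y(K)$, and $R=\max(K,\sqrt{KY})$ works.
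\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
In each case we use \eqref{eq:Nbound} with both signs.

(i) Take $R=1$ and $G=L(1)$. Then $|N_R(f)|\lesssim\|f\|^2$, so $y^2\le y_0^2+C\|u_0\|^2$. Thus $\rho(u)\le1$ if $\|u_0\|_{H^1}$ is small.

(ii) Take $G(a)=C(1+a^8)$. By \eqref{eq:sobolev} and \eqref{eq:strichartz} we have $\int\|T_rf\|_\infty^8\psi\,dr\lesssim\rho(f)^4\|f\|^4$. So $|N_R(f)|\lesssim\|f\|^2+\|f\|^8\|f'\|^2$, uniformly in $R$. For $\|f\|$ below a threshold independent of $R$, this gives $\frac2{|\dav|}|N_R(f)|\le1+\frac12\|f'\|^2$. For such data $y^2\le3y_0^2+4$, and a large $R$ works on each set $y_0<K$.

(iii) Let $\|u_0\|<K$. Choose $\veps>0$ with $\veps K^4\|\psi\|_{L^1}\le|\dav|/2$, and then $R$ so small that $|h(a)|\le\veps a^4$ on $[0,R]$. With $G(a)=\veps a^4$ we get $\frac2{|\dav|}|N_R(f)|\le\frac12\|f'\|^2$ for $\|f\|<K$. Hence $y^2\le3y_0^2$, and $\rho(u)\le R$ if $y_0<R^2/(\sqrt3K)$.
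\end{proof}

\section{Orbital stability for (non--)saturated nonlinearities}\label{sec:stability}

Let $\psi$ be supported in $I=[-b,b]$. Define the shifts and boosts $W_{y,\xi}f(x)=e^{-i\xi(x-y)}f(x-y)$. They preserve $N$, because $|T_rW_{y,\xi}f|$ is a translate of $|T_rf|$. The ambiguity function of $f,g\in L^2$ is
\[
A_{f,g}(y,\xi)=\frac{\la g,W_{y,\xi}f\ra}{\sqrt{2\pi}}=\frac1{\sqrt{2\pi}}\int_\R e^{-iy\eta}\hat f(\eta+\xi)\overline{\hat g(\eta)}\,d\eta .
\]
We have $|A_{f,g}|\le\|f\|\|g\|$, and Plancherel's theorem gives $\|A_{f,g}\|_{L^2(\R^2)}=\|f\|\|g\|$. Fix $\varphi(x)=e^{-x^2/2}$.

\begin{lemma}\label{lem:linear}
Let $f\in L^2$, and let $(f_n)$ and $(g_n)$ be bounded in $L^2$.
\begin{enumerate}
\item If $g_n\rightharpoonup0$, then $(T_rf)(T_rg_n)\to0$ in $L^2(I\times\R)$.
\item If $\|A_{f_n,\varphi}\|_\infty\to0$, then $T_rf_n\to0$ in $L^4(I\times\R)$.
\end{enumerate}
\end{lemma}

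\begin{proof}
The Fourier transform of $T_rf\,\overline{T_rg}$ is $e^{-ir\xi^2}A_{f,g}(2r\xi,\xi)$. So for $k\ge1$,
\begin{align*}
\int_I\|T_rf\,T_rg\|^2\,dr&=\int_\R\int_I|A_{f,g}(2r\xi,\xi)|^2\,dr\,d\xi\\
&\lesssim\frac{\|f\|^2\|g\|^2}{k}+k\int_{-k}^k\int_{-2bk}^{2bk}|A_{f,g}|^2\,dy\,d\xi .
\end{align*}
Here we used the pointwise bound on $A_{f,g}$ for $|\xi|<1/k$. Elsewhere we substituted $y=2r\xi$, and for $|\xi|>k$ we used the $L^2$ bound. It therefore suffices to show that $A_{f,g_n}$, respectively $A_{f_n,f_n}$, tends to zero in $L^2_{\mathrm{loc}}(\R^2)$.

In (i), $A_{f,g_n}\to0$ pointwise and boundedly. For (ii) consider
\[
c(\xi,\zeta)=\int_\R\hat f(\eta+\xi+\zeta)\,\overline{\hat f(\eta+\xi)}\;\overline{\hat\varphi(\eta+\zeta)}\,\hat\varphi(\eta)\,d\eta .
\]
In each variable this is a correlation of two $L^1$ functions. Its Fourier transform in $\zeta$ is $\sqrt{2\pi}\,|A_{f,\varphi}(y,\xi)|^2$, and its Fourier transform in $\xi$ is $\sqrt{2\pi}\,A_{f,f}(y,\zeta)\overline{A_{\varphi,\varphi}(y,\zeta)}$. Computing $\iint|c|^2$ in both ways gives
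\[
\iint_{\R^2}|A_{f,f}|^2|A_{\varphi,\varphi}|^2=\iint_{\R^2}|A_{f,\varphi}|^4\le\|A_{f,\varphi}\|_\infty^2\|f\|^2\|\varphi\|^2 .
\]
Since $|A_{\varphi,\varphi}|$ is a Gaussian, (ii) follows on taking $f=f_n$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $h(0)=0$, $|h(a)|\lesssim1+a^q$ with $0\le q<4$, and $\psi\in L^1\cap L^{4/(4-q)}$. In the two cases of Lemma \ref{lem:linear} we have, along a subsequence,
\[
\text{\rm(i)}\quad N(f+g_n)-N(f)-N(g_n)\to0,\qquad\qquad\text{\rm(ii)}\quad N(f_n)\to0 .
\]
\end{lemma}

\begin{proof}
Suppose that $\beta_n\ge0$ is uniformly bounded and $\beta_n\to0$ a.e.\ on $I$. Then $\beta_n\psi\to0$ in $L^1\cap L^{4/(4-q)}$, since $q<4$. By \eqref{eq:strichartz},
\begin{equation}\label{eq:beta}
\int_I\big(1+\|T_rw_n\|_\infty^q\big)\beta_n(r)\psi(r)\,dr\to0
\end{equation}
for every bounded sequence $(w_n)$ in $L^2$.

(i) For $z,w\in\C$,
\[
\big|V(|z+w|)-V(|z|)-V(|w|)\big|\lesssim(1+|z|^q+|w|^q)|z||w| .
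\]
Indeed, if $|w|\le|z|$, both $V(|z+w|)-V(|z|)$ and $V(|w|)$ obey this bound. So we may apply \eqref{eq:beta} with $\beta_n(r)=\|T_rf\,T_rg_n\|_{L^1}\le\|f\|\|g_n\|$, once we know that $\beta_n\to0$ a.e. For every $k$,
\[
\beta_n(r)\le\sqrt{2k}\,\|T_rf\,T_rg_n\|+\|T_rf\|_{L^2(|x|>k)}\|g_n\| .
\]
Along a subsequence the first term tends to zero for a.e.\ $r\in I$, by Lemma \ref{lem:linear}. The second is small for large $k$.

(ii) Along a subsequence, $\|T_rf_n\|_{L^4}\to0$ for a.e.\ $r\in I$. Given $\veps>0$, choose $\delta>0$ with $|h|\le\veps$ on $[0,\delta]$. Then $|V(a)|\le\veps a^2+C(1+a^q)a^2\mathbf 1_{a>\delta}$. Apply \eqref{eq:beta} with
\[
\beta_n(r)=\int_{|T_rf_n|>\delta}|T_rf_n|^2\,dx\le\min\big(\|f_n\|^2,\ \delta^{-2}\|T_rf_n\|_{L^4}^4\big)
\]
to get $\limsup|N(f_n)|\lesssim\veps$.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{thm:stability}. If $\dav=0$, we may take $q\le p$, so Lemma \ref{lem:split} applies. If $\dav>0$, then $N=N_R$ on any given bounded subset of $H^1$ for large $R$, so on such sets Lemma \ref{lem:split} applies with $q=0$. In both cases $E$ is Lipschitz on bounded subsets of $X$, by Lemma \ref{lem:Q}. Also, a set on which mass and energy are bounded above is bounded in $X$; for $\dav>0$ this follows from \eqref{eq:coercive}. In particular, $E_\lambda>-\infty$.

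Under A4 the function $V(a)/a^{p_0}$ is non--decreasing. Under A5 the function $V(a)/a^2$ is non--decreasing, and strictly increasing where it is positive. Either way, $N(sf)>s^2N(f)$ if $s>1$ and $N(f)>0$. Thus
\begin{equation}\label{eq:scaling}
E(sf)<s^2E(f)\qquad\text{if }s>1\text{ and }N(f)>0 .
\end{equation}
It follows that
\begin{equation}\label{eq:strict}
E(f)>\frac{\|f\|^2}{\lambda}E_\lambda\qquad\text{if }0<\|f\|^2<\lambda\text{ and }E_\lambda<0 .
\end{equation}
For $N(f)>0$ this is \eqref{eq:scaling} with $s^2=\lambda/\|f\|^2$, and otherwise $E(f)\ge0$. We will need strictness in \eqref{eq:strict} only for one fixed function, which is why saturation causes no difficulty.

\begin{proposition}\label{prop:compact}
Let $E_\lambda<0$, and let $f_n\in X$ satisfy $\|f_n\|^2\to\lambda$ and $E(f_n)\to E_\lambda$. Then there are $y_n,\xi_n\in\R$, with $\xi_n=0$ if $\dav>0$, such that a subsequence of $W_{y_n,\xi_n}f_n$ converges in $X$ to an element of $S_\lambda$.
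\end{proposition}

\begin{proof}
We pass to subsequences freely. The sequence is bounded in $X$, and $\liminf N(f_n)\ge-E_\lambda>0$. By Lemma \ref{lem:split}(ii) there are $y_n,\xi_n$ with $|\la\varphi,W_{y_n,\xi_n}f_n\ra|\ge c>0$. So $W_{y_n,\xi_n}f_n$ has a non--zero weak limit. If $\dav>0$, the bound
\[
|\la\varphi,W_{y_n,\xi_n}f_n\ra|^2\le\|f_n\|_{H^1}^2\int_\R\frac{|\hat\varphi(\eta)|^2}{1+(\eta+\xi_n)^2}\,d\eta
\]
shows that $(\xi_n)$ is bounded. We may then assume that $e^{i\xi_nx}\varphi$ converges in $L^2$, so already $W_{y_n,0}f_n$ has a non--zero weak limit.

After applying these symmetries we have $f_n=f+g_n$, with $f\ne0$ and $g_n\rightharpoonup0$ in $X$. Put $\mu=\|f\|^2\in(0,\lambda]$. Then $\|g_n\|^2\to\lambda-\mu<\lambda$. The kinetic energy splits by weak convergence, and $N$ splits by Lemma \ref{lem:split}(i). Applying \eqref{eq:strict} to $g_n$ we find
\[
E_\lambda=E(f)+\lim_{n\to\infty}E(g_n)\ge E(f)+\Big(1-\frac\mu\lambda\Big)E_\lambda .
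\]
So $E(f)\le\frac\mu\lambda E_\lambda$, and \eqref{eq:strict} forces $\mu=\lambda$. Hence $f\in S_\lambda$, $E(g_n)\to0$, and $g_n\to0$ in $L^2$. Then $N(g_n)\to0$, so $g_n\to0$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Let $\lcr=\inf\{\|f\|^2:f\in X,\ E(f)<0\}$. To see that it is finite, choose $\chi\in H^1$ with $\int V(|\chi|)\,dx>0$. By A6, a function equal to $a_0$ on a long interval, with linear ramps of length one, will do. Put $\chi_\ell=\chi(\cdot/\ell)$. As $\ell\to\infty$, we have $\|\chi_\ell'\|\to0$ and
\[
\frac{N(\chi_\ell)}{\ell}=\iint_{\R^2}V(|T_{r/\ell^2}\chi|)\,dx\,\psi(r)\,dr\to\|\psi\|_{L^1}\int_\R V(|\chi|)\,dx>0 ,
\]
because $T_{r/\ell^2}\chi\to\chi$ in $L^2$, uniformly for $r\in I$, and is bounded by $\rho(\chi)$. So $E(\chi_\ell)<0$ for large $\ell$.

Let $\lambda>\lcr$. Since $E(f)<0$ implies $N(f)>0$, \eqref{eq:scaling} gives $E_\lambda<0$. Proposition \ref{prop:compact} then shows $S_\lambda\ne\emptyset$. If $S_\lambda$ were not stable, there would be solutions $u_n$ and times $t_n$ with
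\[
\operatorname{dist}_X(u_n(0),S_\lambda)\to0,\qquad\operatorname{dist}_X(u_n(t_n),S_\lambda)\ge\veps>0 .
\]
As $S_\lambda$ is bounded in $X$, the mass and energy of $u_n(0)$ tend to $\lambda$ and $E_\lambda$. They are conserved, so Proposition \ref{prop:compact} applies to $f_n=u_n(t_n)$. The symmetries used there are isometries of $X$ that preserve $S_\lambda$, and we have a contradiction.

Finally, let $\dav>0$ and $f\in S_\lambda$. The functions $f_\ell=\ell^{-1/2}f(\cdot/\ell)$ have mass $\lambda$, while $\|f_\ell'\|\to0$ and $\rho(f_\ell)\to0$ as $\ell\to\infty$. Since $h(0)=0$, this gives $E(f_\ell)\to0$, so $E(f)\le0$. Hence $N(f)\ge\frac\dav2\|f'\|^2>0$, and \eqref{eq:scaling} shows $E(sf)<0$ for all $s>1$. Therefore $\lambda\ge\lcr$.
\end{proof}

\end{document}
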